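\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\sH}{\mathsf{H}}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\id}{id}

\title{The Galilean Weyl tensor in higher dimensions,\\
and a Weyl--Schouten theorem at every order in $1/c^2$}
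\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vigneron, Schwartz and Read have defined an off-shell conformally invariant Weyl tensor for four-dimensional Galilean geometry, and asked whether its vanishing implies conformal flatness. We construct this tensor in every dimension $n+1\ge4$, from a canonical curvature that depends on no choice of observer or connection, and determine what it measures. It vanishes if and only if the Galilean geometry is locally a limit of conformally flat Lorentzian metrics. Such a geometry need not be conformally flat: on a dense open set it is locally conformal to one of four explicit models, of which only one is flat. The characterisation is the first case of a theorem valid at every order. The mixed Weyl tensor of a family of metrics with a Galilean limit is $O(c^{-2m})$ if and only if the family differs locally by $O(c^{-2m})$ from exactly conformally flat metrics. No field equation and no condition on the clock form are assumed.

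We also obtain the second electric tensor, which contains the Newtonian tidal field. In four dimensions we give a Petrov classification and an algebraic criterion for the existence of an observer with vanishing magnetic part.
\end{abstract}

\tableofcontents

\section{Introduction}

The Weyl tensor of a Lorentzian metric owes its place in conformal geometry to two facts. It is conformally invariant, and in dimension at least four it vanishes exactly when the metric is locally conformally flat. The second fact, the Weyl--Schouten theorem, tells us what the tensor measures. A counterpart of the Weyl tensor in Galilean geometry, the geometry left over when the speed of light $c$ tends to infinity \cite{Malament,HOO}, calls for a statement of the same kind.

Newtonian Weyl tensors for spatially flat spacetimes were studied in refs.~\cite{EB,DW,DR}, and Galilean conformal structures and their symmetries in, e.g., refs.~\cite{DH,SRV}. The work closest to ours is that of Vigneron, Schwartz and Read \cite{VSR}. In four dimensions, and for clock forms with $\tau\wedge\dd\tau=0$, they extract from the Lorentzian Weyl tensor a Galilean one that is conformally invariant and requires no field equation. They give it in two forms: a spacetime form, written with a chosen connection and a vorticity-free observer, and a spatial form, consisting of an electric and a magnetic part. They leave open whether its vanishing implies conformal flatness, and whether it admits a Petrov classification. They also point out that their electric part is not the tidal tensor, and that a second electric tensor, which they do not define, would be needed to recover it.

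We extend their construction and settle these three points. In all dimensions $n+1\ge4$ we prove the following.
\begin{enumerate}
\item There is a canonical conformally covariant curvature $F$, which contains all conformal invariants of second order. Its trace-free part $W$ is, for $n=3$, the tensor of ref.~\cite{VSR}. The mixed Lorentzian Weyl tensor converges to $W$ if $\tau\wedge\dd\tau=0$ and diverges otherwise.
\item For every $m\ge1$, the mixed Lorentzian Weyl tensor is $O(c^{-2m})$ if and only if the metric is locally within $O(c^{-2m})$ of an exactly conformally flat one (Theorem~\ref{thm:main}). In particular, $W=0$ characterises the Galilean limits of conformally flat spacetimes. This is our main result.
\item The condition $W=0$ does not imply Galilean conformal flatness. On a dense open set there are exactly three non-flat local models, and a scalar and a vector complete $W$ to a flatness criterion (Theorem~\ref{thm:models}).
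\end{enumerate}
The last item explains why the second is not a limiting case of the classical theorem: the maps that flatten a family of conformally flat metrics need not survive the limit.

Sections~\ref{sec:Lor}--\ref{sec:limit} collect what we need about Lorentzian structures, Galilean structures and the limit relating them. The tensors $F$ and $W$ are constructed in Section~\ref{sec:Weyl}, and the results on conformal flatness are stated in Section~\ref{sec:flat}. Section~\ref{sec:disc} treats the tidal tensor and the Petrov classification, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\subsection{Notations}

\begin{itemize}
\item Spacetime $M$ has dimension $n+1$ with $n\ge3$, and all fields are smooth. Greek indices are spacetime indices and Latin ones are spatial. Angular brackets denote the symmetric trace-free part.
\item Our curvature convention is $[\nabla_\mu,\nabla_\nu]v^\alpha=R^\alpha{}_{\beta\mu\nu}v^\beta$.
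\item We set $\lambda:=1/c^2$. A field is $O(\lambda^m)$ if it is $\lambda^m$ times a field that is smooth, jointly in position and $\lambda$, up to $\lambda=0$. Such estimates may therefore be differentiated along $M$.
\item `Locally' means in a neighbourhood of each point and, if $\lambda$ is involved, for small $\lambda$. Conformal flatness is always meant locally.
\end{itemize}

\section{The Weyl tensor of Lorentzian structures}
\label{sec:Lor}

\paragraph{The mixed Weyl tensor:}
For a $(1,1)$-tensor $P$, put
\begin{equation}
(\delta\wedge P)^{\alpha\beta}{}_{\mu\nu}
:=\delta^\alpha_\mu P^\beta_\nu-\delta^\alpha_\nu P^\beta_\mu
-\delta^\beta_\mu P^\alpha_\nu+\delta^\beta_\nu P^\alpha_\mu .
\end{equation}
A tensor $X^{\alpha\beta}{}_{\mu\nu}$ that is antisymmetric in both pairs has the trace-free part
\begin{equation}\label{eq:tf}
\tf X:=X-\delta\wedge P,\qquad
P^\beta_\nu=\frac1{n-1}\Bigl(X^{\alpha\beta}{}_{\alpha\nu}
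-\frac1{2n}X^{\alpha\rho}{}_{\alpha\rho}\,\delta^\beta_\nu\Bigr).
\end{equation}
No metric enters this operation. Throughout, $C$ denotes the Weyl tensor of a Lorentzian metric $g$ in the mixed index position, $C^{\alpha\beta}{}_{\mu\nu}=(\tf R)^{\alpha\beta}{}_{\mu\nu}$. Under $g\to\e^{2\varphi}g$ it is multiplied by $\e^{-2\varphi}$. The Weyl--Schouten theorem states that, in dimension at least four, $g$ is conformally flat if and only if $C=0$ \cite[\S28]{Eisenhart}.

\paragraph{The $1+n$ decomposition:}
Consider a metric $-\dd t^2/\lambda+\gamma_{ij}(t,x)\,\dd x^i\dd x^j$. Let $D$ and $\CR_{ijkl}$ be the Levi-Civita connection and curvature of $\gamma$. Put $\Theta_{ij}=\frac12\partial_t\gamma_{ij}$, with trace $\theta$ and trace-free part $\sigma_{ij}$, and $Z_{ijk}=2D_{[i}\Theta_{j]k}$. Besides those of $\gamma$, the non-zero Christoffel symbols are $\Gamma^t_{ij}=\lambda\Theta_{ij}$ and $\Gamma^i_{tj}=\Theta^i_j$. Hence
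\begin{equation}\label{eq:GC}
\begin{aligned}
R^{ij}{}_{kl}&=\CR^{ij}{}_{kl}+\lambda\bigl(\Theta^i_k\Theta^j_l-\Theta^i_l\Theta^j_k\bigr),
&R^{ij}{}_{kt}&=Z^{ij}{}_k,\\
R^{it}{}_{jt}&=\lambda\bigl(\partial_t\Theta^i_j+\Theta^i_k\Theta^k_j\bigr),
&R^{kt}{}_{ij}&=-\lambda Z_{ij}{}^k .
\end{aligned}
\end{equation}
We write $\lambda G$ for the tensor formed by the terms with an explicit factor $\lambda$, and set $T:=\tf G$.

\begin{lemma}\label{lem:T}
The tensor $T$ is a polynomial in $\gamma$, $\gamma^{-1}$, $\theta$, $\sigma$, $D\sigma$ and $\partial_t\sigma$, each term of which contains $\sigma$ or one of its derivatives.
\end{lemma}

\begin{proof}
Insert $\Theta^i_j=\sigma^i_j+f\delta^i_j$, with $f=\theta/n$, into $G$. The terms that do not contain $\sigma$ are $\delta\wedge Q$, where
\[
Q^i_j=\tfrac12f^2\delta^i_j,\qquad Q^t_t=\partial_tf+\tfrac12f^2,\qquad
Q^t_j=\partial_jf,\qquad Q^i_t=0 .
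\]
They are removed by $\tf$.
\end{proof}

\paragraph{A class of conformally flat metrics:}
The metric $\gamma=V^{-2}\delta$ has $\CR_{\langle ij\rangle}=(n-2)V^{-1}\partial_{\langle i}\partial_{j\rangle}V$. On a connected domain it therefore has constant curvature if and only if
\begin{equation}\label{eq:V}
V=p+q\cdot x+r|x|^2
\end{equation}
with $p,q,r$ independent of $x$, and the curvature is then $4pr-|q|^2$. We call a positive function of this form \emph{quadric}, and allow $p,q,r$ to be arbitrary smooth functions of $t$ and $\lambda$. For quadric $V$ and any function $N>0$, the metric
\begin{equation}\label{eq:model}
N^2\Bigl(-\frac{\dd t^2}{\lambda}+\frac{|\dd x|^2}{V^2}\Bigr)
\end{equation}
is conformally flat. Indeed, we may take $N=1$. Then $\sigma=0$, so $T=0$. The remaining terms in \eqref{eq:GC} equal $\delta\wedge P$, with $P^i_j=\frac12K\delta^i_j$, $P^t_t=-\frac12K$, $P^i_t=-D^i\theta/n$ and $P^t_j=0$, where $K=4pr-|q|^2$. For $n=3$, metrics of this form are known from the work of Stephani \cite{Stephani} and of Coley and McManus \cite{CM}.

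\section{Galilean structures and conformal transformations}
\label{sec:Gal}

\subsection{The optical gauge}

A \emph{Galilean structure} consists of a nowhere vanishing 1-form $\tau_\mu$ and a positive semidefinite symmetric tensor $h^{\mu\nu}$ of rank $n$ with $h^{\mu\nu}\tau_\nu=0$. It induces a metric $h_{ij}$ on the bundle $\ker\tau$ of spacelike vectors. An \emph{observer} is a vector field $u$ with $\tau(u)=1$. As in refs.~\cite{SRV,VSR}, conformal transformations act by
\begin{equation}
(\tau,h,u)\longrightarrow(\e^{\varphi}\tau,\ \e^{-2\varphi}h,\ \e^{-\varphi}u).
\end{equation}

If $\tau\wedge\dd\tau=0$, then locally $\tau=N\dd t$ with $N>0$. The transformation with $\e^\varphi=1/N$ turns the clock form into $\dd t$, and the metric of the leaves $t=\text{const}$ into $\gamma_{ij}=N^{-2}h_{ij}$. By analogy with the optical metric of a static spacetime, we call this an \emph{optical gauge}. Any two optical gauges are locally related by
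\begin{equation}\label{eq:residual}
t\to f(t),\qquad\gamma\to f'^2\gamma,\qquad u\to u/f',\qquad f'>0 .
\end{equation}
From now on $D$, $\CR$, $\grad$ and the position of Latin indices refer to $\gamma$.

\subsection{Vorticity-free observers}

Call two observers equivalent if, in an optical gauge, their difference is locally a gradient on each leaf. By \eqref{eq:residual}, this does not depend on the optical gauge.

\begin{definition}
A \emph{Galilean triple} $(\tau,h,\CV)$ is a Galilean structure with $\tau\wedge\dd\tau=0$, together with an equivalence class $\CV=[\hat u]$ of observers, called \emph{vorticity-free}. It is \emph{conformally flat} if it is locally conformal to $(\dd t,\delta,[\partial_t])$.
\end{definition}

These are the data on which the tensor of ref.~\cite{VSR} depends: $\CV$ is the family of vorticity-free observers of Section~4.2.2 there. For closed $\tau$, it defines a standard of rotation in the sense of ref.~\cite{Weatherall}.

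For a spacelike field $w$ we write $S[w]_{ij}=D_{(i}w_{j)}$ and $\Omega[w]_{ij}=D_{[i}w_{j]}$. In an optical gauge, an observer $u=\hat u+w$ with $\hat u\in\CV$ has \emph{expansion} $\Theta=\frac12\Lie_u\gamma$ and \emph{vorticity} $\Omega=\Omega[w]$. Its expansion exceeds that of $\hat u$ by $S[w]$. We will use the identity
\begin{equation}\label{eq:star}
2D_{[i}S[w]_{j]k}=D_k\Omega[w]_{ij}+\CR_{ijkl}w^l .
\end{equation}
To obtain it, commute derivatives on the left. This gives $D_k\Omega[w]_{ij}+\frac12(\CR_{klij}+\CR_{jlik}-\CR_{iljk})w^l$, and the bracket equals $2\CR_{ijkl}$ by the first Bianchi identity.

\section{The Galilean limit}
\label{sec:limit}

We use the usual ansatz for the limit \cite{VdB,HOO,VSR}, with no restriction on the clock form.

\begin{definition}
A \emph{Galilean family} is a family $g_\lambda$ of Lorentzian metrics, defined for small $\lambda>0$, such that
\begin{equation}
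g_\lambda^{-1}=h+\lambda g_1+O(\lambda^2),\qquad g_1(\tau,\tau)=-1,
\end{equation}
for a Galilean structure $(\tau,h)$. Its \emph{limit} is $(\tau,h,\hat u)$, where $\hat u:=-g_1(\tau,\cdot)$.
\end{definition}

Every $(\tau,h,\hat u)$ is such a limit, for instance of $g_\lambda^{-1}=h-\lambda\,\hat u\otimes\hat u$.

Suppose that $\tau\wedge\dd\tau=0$. An \emph{adapted chart} is a chart $(t,x)$, depending smoothly on $\lambda\ge0$, such that $\tau=N_0\,\dd t$ at $\lambda=0$ with $N_0>0$. Since $h(\tau,\cdot)=0$, in such a chart we have $g^{-1}(\dd t,\cdot)=O(\lambda)$ and $g^{tt}=-\lambda/N_0^2+O(\lambda^2)$. The \emph{optical data}
\begin{equation}\label{eq:data}
N:=\sqrt{-\lambda/g^{tt}},\qquad
U:=\frac{g^{-1}(\dd t,\cdot)}{g^{tt}},\qquad
\gamma^{-1}:=N^2g^{-1}+\lambda\,U\otimes U
\end{equation}
are therefore smooth up to $\lambda=0$. They satisfy $\dd t(U)=1$, $\gamma^{-1}(\dd t,\cdot)=0$ and
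\begin{equation}\label{eq:ADM}
g_\lambda=N^2\Bigl(-\frac{\dd t^2}{\lambda}
+\gamma_{ij}(\dd x^i-U^i\dd t)(\dd x^j-U^j\dd t)\Bigr).
\end{equation}

Thus an adapted chart assigns to each $\lambda$ a Galilean triple $(\dd t,\gamma^{-1},[U])$. If $t=t_0+\lambda t_1+O(\lambda^2)$, then at $\lambda=0$ we find $N=N_0$, $\gamma^{-1}=N_0^2h$ and $U=N_0\hat u-\grad t_1$. The triple at $\lambda=0$ is therefore $(\tau,h,[\hat u])$, written in an optical gauge.

\section{The Galilean Weyl tensor}
\label{sec:Weyl}

\subsection{Spacetime form}

Given a Galilean triple, choose an optical gauge and $\hat u\in\CV$, with expansion $\hat\Theta$. Define a connection on the vector bundle $\ker\tau$ by
\begin{equation}\label{eq:conn}
\nabla_XY=D_XY,\qquad\nabla_{\hat u}Y=[\hat u,Y]+\hat\Theta(Y),
\end{equation}
for spacelike $X$ and $Y$. It preserves $\gamma$. It is the restriction to $\ker\tau$ of the classical Newton--Cartan connection for which $\hat u$ is geodesic and irrotational \cite{Malament}. Its curvature is a 2-form with values in the skew endomorphisms of $\ker\tau$. Raising an index with the \emph{given} $h$, we obtain a spacetime tensor $F^{\alpha\beta}{}_{\mu\nu}$, antisymmetric in both pairs and spacelike in the upper one.

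\begin{definition}
The \emph{Galilean Weyl tensor} of $(\tau,h,\CV)$ is $W:=\tf F$.
\end{definition}

\begin{proposition}\label{prop:inv}
The tensors $F$ and $W$ depend neither on $\hat u\in\CV$ nor on the optical gauge, and so are defined on all of $M$. A conformal transformation multiplies them by $\e^{-2\varphi}$.
\end{proposition}

\begin{proof}
Let $\hat u+v\in\CV$, so that $Dv$ is symmetric and $S[v](Y)=D_Yv$. The prescription \eqref{eq:conn} applied to $\hat u+v$ gives
\[
[\hat u,Y]+\hat\Theta(Y)+[v,Y]+D_Yv=\nabla_{\hat u}Y+D_vY=\nabla_{\hat u+v}Y ,
\]
so it defines the same connection. Under \eqref{eq:residual}, $D$ is unchanged and the endomorphism $\hat\Theta$ becomes $(\hat\Theta+f''/f')/f'$. Hence $\nabla$ changes by $\dd\ln f'\otimes\id$, which does not affect its curvature. Finally, conformally related triples have the same optical gauges, so $\varphi$ enters only through the factor $h$ that raises the index.
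\end{proof}

The weight is the same as that of $C$. Equivalently, $W\otimes\tau\otimes\tau$ is strictly invariant.

\subsection{Spatial form}

Work in an optical gauge, and let $u$ be \emph{any} observer, with expansion $\Theta$ and vorticity $\Omega$. Let $\CW$ be the Weyl tensor of $\gamma$, which is zero if $n=3$, and let $\CR$ be its scalar curvature. Define
\begin{equation}\label{eq:parts}
\begin{aligned}
Z_{ijk}&:=2D_{[i}\Theta_{j]k}-D_k\Omega_{ij},\qquad
&B_j&:=\frac{Z^i{}_{ji}}{n-1},\qquad
&K&:=\frac{\CR}{n(n-1)},\\
H_{ijk}&:=Z_{ijk}-\gamma_{ik}B_j+\gamma_{jk}B_i,\qquad
&E_{ij}&:=\frac{\CR_{\langle ij\rangle}}{n-1}.
\end{aligned}
\end{equation}
We call $E$ the \emph{electric part}, and the trace-free part $H$ of $Z$ the \emph{magnetic part}.

\begin{proposition}\label{prop:comp}
In coordinates with $u=\partial_t$, we have $F^{ij}{}_{kl}=\CR^{ij}{}_{kl}$, $F^{ij}{}_{kt}=Z^{ij}{}_k$ and $F^{it}{}_{\mu\nu}=0$. Moreover,
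\begin{equation}\label{eq:Wcomp}
W^{ij}{}_{kl}=\CW^{ij}{}_{kl}+\frac{(\delta\wedge E)^{ij}{}_{kl}}{n-2},\quad
W^{it}{}_{jt}=-E^i_j,\quad
W^{ij}{}_{kt}=H^{ij}{}_k,\quad
W^{it}{}_{kl}=0 .
\end{equation}
\end{proposition}

\begin{proof}
The first and third statements on $F$ hold by construction. If $u=\hat u$, the coefficients of $\nabla$ are $\Gamma^i_{kj}$ and $\Theta^i_j$. Since $\partial_t\Gamma^i_{kj}=D_k\Theta^i_j+D_j\Theta^i_k-D^i\Theta_{jk}$,
\[
F^i{}_{jkt}=D_k\Theta^i_j-\partial_t\Gamma^i_{kj}=D^i\Theta_{jk}-D_j\Theta^i_k .
\]
For $u=\hat u+w$ it follows that $F_{ijk\mu}u^\mu=2D_{[i}\hat\Theta_{j]k}+\CR_{ijkl}w^l$. This equals $Z_{ijk}$ by \eqref{eq:star}. The tensor $P$ in \eqref{eq:tf} is now
\begin{equation}\label{eq:P}
P^i_j=E^i_j+\tfrac12K\delta^i_j,\qquad P^t_t=-\tfrac12K,\qquad P^i_t=B^i,\qquad P^t_j=0 .
\end{equation}
Together with $\CR^{ij}{}_{kl}=\CW^{ij}{}_{kl}+\bigl(\delta\wedge(\frac{n-1}{n-2}E+\frac12K\delta)\bigr)^{ij}{}_{kl}$, this gives \eqref{eq:Wcomp}.
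\end{proof}

\begin{remark}\label{rem:VSR}
Let $n=3$, let $\eta$ be the volume form of $\gamma$, and put $\sH_{ij}:=\frac12\eta^{kl}{}_iH_{klj}$. Using $D_{[i}\Omega_{jk]}=0$, one finds that $\sH_{ij}$ is the symmetric trace-free part of $\eta^{kl}{}_iD_k(\sigma_{lj}+\Omega_{lj})$. Also $E_{ij}=\frac12\CR_{\langle ij\rangle}$. These are the magnetic and electric parts of ref.~\cite[Section~5.2]{VSR} for a closed clock form, and \eqref{eq:Wcomp} is the $(2,2)$-tensor assembled from them there. Both tensors scale by $\e^{-2\varphi}$, so they agree in every gauge. For $n=3$ and $\dd\tau=0$, the expression as a trace-free part is already noted in ref.~\cite{VSR}.
\end{remark}

\subsection{Relation to the Galilean limit}

\begin{proposition}\label{prop:limit}
Let $g_\lambda$ be a Galilean family with limit $(\tau,h,\hat u)$.
\begin{enumerate}
\item[(a)] If $\tau\wedge\dd\tau=0$, then in any adapted chart
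\begin{equation}\label{eq:master}
C=N^{-2}\,(W_\lambda+\lambda T).
\end{equation}
Here $W_\lambda$ is the Galilean Weyl tensor of $(\dd t,\gamma^{-1},[U])$, and $T$ is the polynomial of Lemma~\ref{lem:T}, formed with $\Theta=\frac12\Lie_U\gamma$ and with $\Lie_U$ in place of $\partial_t$. In particular $C=W+O(\lambda)$, where $W$ is the Galilean Weyl tensor of $(\tau,h,[\hat u])$.
\item[(b)] At a point where $\tau\wedge\dd\tau\ne0$, the tensor $C$ is unbounded as $\lambda\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), use spatial coordinates comoving with $U$ and apply \eqref{eq:GC} to $N^{-2}g_\lambda$. By Proposition~\ref{prop:comp}, the terms without an explicit $\lambda$ are the tensor $F$ of $(\dd t,\gamma^{-1},[U])$. Taking trace-free parts gives \eqref{eq:master}. Part (b) is proved in Appendix~\ref{app:twist}.
\end{proof}

The Frobenius condition assumed in ref.~\cite{VSR} is thus exactly the condition for $C$ to have a limit.

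\subsection{The invariants of second order}

By a \emph{second-order conformal invariant} we mean a tensor that depends on the 2-jet of $(\tau,h,\hat u)$, equivariantly under diffeomorphisms, that is independent of the choice of $\hat u\in\CV$, and that scales by a fixed power of $\e^\varphi$. We do not assume linearity.

\begin{proposition}\label{prop:complete}
The value of a second-order conformal invariant at a point is determined by $\tau$, $h$ and $F$ at that point. A Galilean triple is conformally flat if and only if $F=0$.
\end{proposition}

\begin{proof}
We adapt the construction of Fermi coordinates \cite{MM}. Fix a point $o$, a vector $u_o$ with $\tau(u_o)=1$, and an orthonormal spacelike basis at $o$. Take an optical gauge with $N(o)=1$, and $\hat u\in\CV$ with $\hat u(o)=u_o$. Transport the basis with $\nabla$ along the integral curve of $\hat u$ through $o$, and use it to define normal coordinates $x$ on each leaf. Then
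\begin{equation}\label{eq:Fermi1}
\gamma_{ij}=\delta_{ij}-\tfrac13F_{ikjl}(t,0)\,x^kx^l+O(|x|^3).
\end{equation}

Write $\hat u=\partial_t+w$. By subtracting the gradient of $\int_0^1x^iw_i(t,sx)\,\dd s$ from $\hat u$, we arrange that $x^iw_i=0$. This implies $w=0$ and $\partial_{(i}w_{j)}=0$ at $x=0$, and hence $\hat\Theta=0$ there. Since the frame is parallel, $0=\nabla_{\hat u}\partial_j=-(\partial_jw^i)\partial_i$ at $x=0$. So $w=O(|x|^2)$.

The observer $\partial_t$ has expansion $O(|x|^2)$ and vorticity $-\partial_{[i}w_{j]}$. Proposition~\ref{prop:comp} therefore gives $F_{ijkt}=\partial_k\partial_{[i}w_{j]}$ at $x=0$. From $x^iw_i=0$ we then obtain
\begin{equation}\label{eq:Fermi2}
w_j=2\int_0^1s\,x^i\,(\partial_{[i}w_{j]})(t,sx)\,\dd s
=\tfrac23F_{ijkt}(t,0)\,x^ix^k+O(|x|^3).
\end{equation}
By \eqref{eq:Fermi1} and \eqref{eq:Fermi2}, the 2-jet of $(\dd t,\gamma^{-1},\hat u)$ at $o$ is determined by the components of $F(o)$ in the chosen basis. This proves the first claim.

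If $F=0$, then $\gamma=\delta$ in these coordinates, and $\partial_k\partial_{[i}w_{j]}=0$ everywhere. Hence $\partial_{[i}w_{j]}=0$ and $\partial_t\in\CV$. The converse follows from Proposition~\ref{prop:inv}.
\end{proof}

In an optical gauge the second claim is the classical criterion for rotational flatness \cite[Section~4.2]{Malament}. By \eqref{eq:P}, the only parts of $F$ not contained in $W$ are $K$ and $B$.

\section{Conformal flatness}
\label{sec:flat}

\subsection{A Weyl--Schouten theorem at every order}

The following theorem is proved in Appendix~\ref{app:main}.

\begin{theorem}\label{thm:main}
Let $g_\lambda$ be a Galilean family in dimension $n+1\ge4$, with arbitrary clock form, and let $m\ge1$ be an integer. The following are equivalent.
\begin{enumerate}
\item[(i)] $C^{\alpha\beta}{}_{\mu\nu}=O(\lambda^m)$.
\item[(ii)] Locally there are conformally flat metrics $\bar g_\lambda$ with $g_{\mu\nu}-\bar g_{\mu\nu}=O(\lambda^m)$.
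\item[(iii)] We have $\tau\wedge\dd\tau=0$, and locally there are an adapted chart and a quadric function $V$ such that, with $N$ as in \eqref{eq:data},
\[
g_\lambda=N^2\Bigl(-\frac{\dd t^2}{\lambda}+\frac{|\dd x|^2}{V^2}\Bigr)+O(\lambda^m).
\]
\end{enumerate}
Any family $\bar g_\lambda$ as in (ii) is a Galilean family with the same limit as $g_\lambda$.
\end{theorem}

The case $m=1$ identifies what the Galilean Weyl tensor measures.

\begin{corollary}\label{cor:WS}
Let $(\tau,h,\CV)$ be a Galilean triple and $\hat u\in\CV$. The following are equivalent.
\begin{enumerate}
\item[(a)] $W=0$.
\item[(b)] Locally, $(\tau,h,\hat u)$ is the limit of a Galilean family of conformally flat metrics.
\item[(c)] Locally, in an optical gauge and suitable coordinates, $\gamma=V^{-2}\delta$ with $V$ quadric, and $\partial_t\in\CV$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $W=0$, the family $g_\lambda^{-1}=h-\lambda\,\hat u\otimes\hat u$ has $C=O(\lambda)$ by Proposition~\ref{prop:limit}. Statement (ii) of the theorem gives (b), and the optical data of (iii) at $\lambda=0$ give (c). Conversely, (b) implies (a) by Proposition~\ref{prop:limit}, and (c) implies (a) by Proposition~\ref{prop:comp}.
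\end{proof}

\subsection{Triples with vanishing Weyl tensor}

A limit of conformally flat metrics need not be conformally flat. The next theorem, proved in Appendix~\ref{app:models}, lists the possibilities.

\begin{theorem}\label{thm:models}
A Galilean triple is conformally flat if and only if $W=0$, $K=0$ and $B=0$. If only $W=0$ is assumed, then near each point of a dense open subset of $M$ the triple is conformal to an open part of exactly one of the following models, all of which have $\tau=\dd t$ and $W=0$:
\begin{center}
\begin{tabular}{lllcc}
model & leaves & $\CV$ & $K$ & $B$\\ \hline
flat & Euclidean space & $[\partial_t]$ & $0$ & $0$\\
spherical & unit sphere & $[\partial_t]$ & $1$ & $0$\\
hyperbolic & hyperbolic space & $[\partial_t]$ & $-1$ & $0$\\
vortical & Euclidean space & $[\partial_t+|x|^2\partial_1]$ & $0$ & $\partial_1$
\end{tabular}
\end{center}
The leaf metrics are independent of $t$, and $B$ refers to the observer $\partial_t$.
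\end{theorem}

This answers the flatness question of ref.~\cite[Section~7]{VSR} in the negative. In the spherical and hyperbolic models, not even the pair $(\tau,h)$ is conformal to $(\dd t,\delta)$, because \eqref{eq:residual} preserves the sign of $K$. In the vortical model that pair is flat, and the obstruction lies in $\CV$ alone.

\begin{remark}
The restriction to a dense open set is necessary. The quadric function $V=1+t|x|^2/4$ gives $W=0$ and $K=t$. This triple is hyperbolic for $t<0$ and spherical for $t>0$.
\end{remark}

\section{Discussion}
\label{sec:disc}

\subsection{The second electric tensor}

Let $g_\lambda$ be a Galilean family with $C=O(\lambda)$, and put $C':=\lim_{\lambda\to0}C/\lambda$. By Theorem~\ref{thm:main} with $m=2$, this is the exact obstruction to conformal flatness at the next order. Being the leading coefficient of $C$, it is unchanged by diffeomorphisms of the form $\id+O(\lambda)$, as in the Stewart--Walker lemma \cite{SW}. Under $g_\lambda\to\e^{2\varphi+O(\lambda)}g_\lambda$ it is multiplied by $\e^{-2\varphi}$. We define the \emph{second electric tensor} as the endomorphism
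\begin{equation}
\CE^\alpha{}_\mu:=-C'^{\alpha\beta}{}_{\mu\nu}\,\tau_\beta u^\nu
\end{equation}
of $\ker\tau$. It has the same invariance properties as $C'$.

\begin{proposition}
The tensor $\CE$ does not depend on the observer $u$. In a $\lambda$-independent adapted chart,
\begin{equation}\label{eq:tidal}
N^2\CE=\partial_\lambda E_\lambda
-\frac{n-2}{n-1}\Bigl(\Lie_U\sigma+\frac{\theta}{n}\sigma\Bigr)
-\Bigl(\sigma^2-\frac{\tr\sigma^2}{n}\id\Bigr)
\qquad\text{at }\lambda=0 .
\end{equation}
Here $E_\lambda$ is the electric part of $W_\lambda$, the quantities $\sigma$ and $\theta$ belong to $U$, and all tensors are endomorphisms of $\ker\tau$.
\end{proposition}

\begin{proof}
Use components comoving with $U$. From \eqref{eq:tf} and \eqref{eq:GC} we have $T^{kt}{}_{ij}=-H_{ij}{}^k$, which vanishes at $\lambda=0$. By \eqref{eq:Wcomp} and \eqref{eq:master}, it follows that $C'^{kt}{}_{ij}=0$. This proves independence of $u$, and the same equations give $N^2\CE^i_j=\partial_\lambda E^i_j-T^{it}{}_{jt}$. Since $G^{\alpha i}{}_{\alpha j}=(\Lie_U\Theta+\theta\Theta)^i_j$, the matrix $T^{it}{}_{jt}$ is the trace-free part of
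\[
\Lie_U\Theta+\Theta^2-\frac{\Lie_U\Theta+\theta\Theta}{n-1}.
\]
Inserting $\Theta=\sigma+(\theta/n)\id$ gives \eqref{eq:tidal}.
\end{proof}

For example, let $g_\lambda=-(c^2+2\Phi)\dd t^2+(1-2\lambda\Psi)|\dd x|^2$. Then $\sigma=0$ and $\gamma=V^{-2}\delta$ with $V=1+\lambda(\Phi+\Psi)+O(\lambda^2)$. Hence
\begin{equation}
\CE_{ij}=\frac{n-2}{n-1}\,\partial_{\langle i}\partial_{j\rangle}(\Phi+\Psi),
\end{equation}
the combination familiar from linearised gravity. For the general relativistic value $\Psi=\Phi/(n-2)$, this is the tidal tensor $\partial_{\langle i}\partial_{j\rangle}\Phi$, as in ref.~\cite{EB}. Off-shell, $\Psi$ is arbitrary. So $\CE$ is not determined by the limit and the Newtonian potential: it also requires the first correction to the spatial metric.

\subsection{Petrov types and observers with vanishing magnetic part}

In ref.~\cite{VSR}, the existence of observers with vanishing magnetic part is proposed as a necessary condition for a theory to be called Newtonian. The next proposition gives an algebraic test for it. We take $n=3$ and regard $E$ and $\sH$ (see Remark~\ref{rem:VSR}) as symmetric trace-free matrices.

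\begin{proposition}\label{prop:Petrov}
At any point of a four-dimensional Galilean triple the following hold.
\begin{enumerate}
\item[(a)] For some observer and some oriented orthonormal frame, $E=\operatorname{diag}(\varepsilon_a)$ and $\sH=\operatorname{diag}(\mu_a)$. The three pairs $(\varepsilon_a,\mu_a)$, up to order, classify $W$ under rotations and boosts.
\item[(b)] An observer with $\sH=0$ exists if and only if all $\mu_a$ vanish.
\item[(c)] If $E$ has distinct eigenvalues, this is equivalent to $\tr(E\sH)=\tr(E^2\sH)=0$, where the traces may be computed with any observer. The observer with $\sH=0$ is then unique, and it is smooth on any open set where these conditions hold.
\end{enumerate}
\end{proposition}

\begin{proof}
Under $u\to u+v$, the tensor $E$ is unchanged and $Z_{ijk}$ changes by $\CR_{ijkl}v^l$. In three dimensions the spatial curvature is $\delta\wedge(2E+\frac12K\delta)$, so $\sH_{ij}$ changes by $-2\eta_{kl(i}E_{j)}{}^{l}v^k$. In an eigenframe of $E$, the diagonal entries of $\sH$ are therefore unchanged, while
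\[
\sH_{12}\to\sH_{12}+(\varepsilon_2-\varepsilon_1)v_3
\]
and cyclically. Thus a boost removes all entries between different eigenspaces of $E$, and no boost alters the blocks within an eigenspace. Diagonalising these blocks proves (a) and (b).

For distinct eigenvalues, $\tr(E^s\sH)=\sum_a\varepsilon_a^s\mu_a$ for every observer. Since $\tr\sH=0$, the criterion in (c) follows from the non-vanishing of the Vandermonde determinant. In this case the linear map from $v$ to the change in $\sH$ is injective, which gives uniqueness and smoothness.
\end{proof}

The Galilean Petrov types are therefore I, D and O, according to whether there are three, two or one distinct pairs. There is no counterpart of the non-diagonalisable types II, III and N. Part (a) is an instance of the spectral theorem for symmetric matrices over the dual numbers \cite{Gutin}, applied to $E+\epsilon\sH$ with $\epsilon^2=0$.

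\section{Conclusion}
\label{sec:concl}

In every dimension $n+1\ge4$, the Galilean Weyl tensor is the trace-free part of a canonical curvature $F$. The two tensors answer different questions. The full curvature vanishes exactly when the Galilean triple is conformally flat. Its trace-free part vanishes exactly when the triple is locally a limit of conformally flat spacetimes. The second statement persists at every order in $1/c^2$, and the Newtonian tidal field is part of the obstruction at the next order.

Our results are local and concern families that are smooth in $1/c^2$. They suggest three further questions:
\begin{enumerate}
\item Does Theorem~\ref{thm:main} extend to expansions that contain odd powers of $1/c$?
\item What is its analogue for $n=2$, where the Cotton tensor replaces the Weyl tensor?
\item For compact leaves, when can the metrics $\bar g_\lambda$ be chosen on a neighbourhood of a whole leaf?
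\end{enumerate}

\appendix

\section{Proof of the Weyl--Schouten theorem}
\label{app:main}

We first solve the equation $H=0$ on a space of constant curvature. Part (a) of the following lemma is the standard prolongation of the equation for closed conformal Killing 2-forms (cf.\ ref.~\cite{Tachibana}).

\begin{lemma}\label{lem:shear}
Let $\gamma$ have constant curvature $K$ on a ball around the origin of $\mathbb R^n$, $n\ge3$. Let $w$ be a vector field such that
\begin{equation}\label{eq:puretrace}
2D_{[i}S[w]_{j]k}=\gamma_{ik}B_j-\gamma_{jk}B_i
\end{equation}
for some $B$.
\begin{enumerate}
\item[(a)] The fields $\Omega=\Omega[w]$ and $A=B-Kw$ satisfy
\begin{equation}\label{eq:prolong}
D_k\Omega_{ij}=\gamma_{ik}A_j-\gamma_{jk}A_i,\qquad D_iA_j=-K\Omega_{ij}.
\end{equation}
\item[(b)] If $\gamma=V^{-2}\delta$, then $w=\xi+\grad\psi$, where $\xi$ is a conformal Killing field of $\delta$. If $V$ and $w$ depend smoothly on a parameter, then $\xi$ and $\psi$ can be chosen to do so too.
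\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first equation is \eqref{eq:star}. Insert it into the Ricci identity
\[
[D_l,D_k]\Omega_{ij}
=K(\gamma_{il}\Omega_{kj}-\gamma_{ik}\Omega_{lj}-\gamma_{jl}\Omega_{ki}+\gamma_{jk}\Omega_{li}).
\]
With $Y_{lj}:=D_lA_j+K\Omega_{lj}$, the result is
\[
\gamma_{ik}Y_{lj}-\gamma_{jk}Y_{li}-\gamma_{il}Y_{kj}+\gamma_{jl}Y_{ki}=0 .
\]
Contracting $i$ with $k$ gives $(n-2)Y_{lj}+\gamma_{lj}\tr Y=0$. A second contraction gives $\tr Y=0$, and so $Y=0$.

(b) Conformal Killing fields satisfy \eqref{eq:puretrace}, because $S[\xi]$ is a multiple of $\gamma$. Consider those of the form
\[
\xi^j=x^i\Lambda_{ij}+2(b\cdot x)x^j-|x|^2b^j ,
\]
with $\Lambda$ a constant skew matrix and $b$ a constant vector, all products being Euclidean. At the origin, $\Omega[\xi]=V^{-2}\Lambda$. If $\Lambda=0$, then at the origin $D_k\Omega[\xi]_{ij}=-2(\gamma_{ik}b^j-\gamma_{jk}b^i)$, that is, $A_j=-2b^j$. The linear map from $(\Lambda,b)$ to the value of $(\Omega,A)$ at the origin is therefore bijective.

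Choose $\xi$ with the same value of $(\Omega,A)$ at the origin as $w$. Along each ray, \eqref{eq:prolong} is a homogeneous linear system of ordinary differential equations, so $\Omega[w-\xi]=0$ on the ball. Hence $w-\xi=\grad\psi$ with $\psi(x)=\int_0^1x^i(w-\xi)_i(sx)\,\dd s$. Both $\xi$ and $\psi$ depend smoothly on parameters.
\end{proof}

Call an adapted chart \emph{$\ell$-normal} if its optical data satisfy
\begin{equation}
\gamma=V^{-2}\delta+O(\lambda^\ell),\qquad U=\partial_t+O(\lambda^\ell)
\end{equation}
for some quadric $V$. Every adapted chart is $0$-normal, with $V=1$. All charts below are centred at a fixed point, and we shrink their domains and the range of $\lambda$ as needed.

\begin{proposition}\label{prop:step}
Let $\ell\ge0$. If a Galilean family has an $\ell$-normal chart and $C=O(\lambda^{\ell+1})$, then it has an $(\ell+1)$-normal chart.
\end{proposition}

\begin{proof}
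In an $\ell$-normal chart the shear of $U$ is $O(\lambda^\ell)$. So $T=O(\lambda^\ell)$ by Lemma~\ref{lem:T}, and \eqref{eq:master} gives $W_\lambda=O(\lambda^{\ell+1})$. By \eqref{eq:Wcomp}, the parts of $W_\lambda$ with respect to $U$ satisfy
\begin{equation}\label{eq:small}
\CW,\ E,\ H=O(\lambda^{\ell+1}).
\end{equation}
We make three changes of chart. The first two leave $t$ unchanged, and hence preserve the tensors \eqref{eq:data} and the estimates \eqref{eq:small}. We use the following consequence of smooth dependence on parameters: if the coefficients and initial data of two ordinary differential equations differ by $O(\lambda^j)$, then so do their solutions.

\smallskip\noindent\emph{Step 1: the leaves.}
The contracted Bianchi identity reads $D^jE_{ij}=\frac{n-2}2\partial_iK$. Thus $\partial_iK=O(\lambda^{\ell+1})$. With $\bar K(t,\lambda):=K|_{x=0}$, we get from \eqref{eq:small}
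\begin{equation}\label{eq:almost}
\CR^{ij}{}_{kl}=\bar K(\delta^i_k\delta^j_l-\delta^i_l\delta^j_k)+O(\lambda^{\ell+1}).
\end{equation}
By $\ell$-normality, $\bar K=4pr-|q|^2+O(\lambda^\ell)$, and $p=V|_{x=0}>0$. Replace $r$ by $(\bar K+|q|^2)/(4p)$. This changes $V$ by $O(\lambda^\ell)$, and now $\tilde\gamma:=V^{-2}\delta$ has curvature exactly $\bar K$.

For each $(t,\lambda)$, let $\chi$ and $\tilde\chi$ be the exponential maps of $\gamma$ and $\tilde\gamma$ at $x=0$. We regard both as maps on a ball in $\mathbb R^n$, using the respective Gram--Schmidt orthonormalisations of $\partial_1,\dots,\partial_n$. Since $\gamma-\tilde\gamma=O(\lambda^\ell)$, we have $\chi\circ\tilde\chi^{-1}=\id+O(\lambda^\ell)$.

The matrix of $\chi^*\gamma$ at $y\in\mathbb R^n$ is $J(1)^{\mathsf T}J(1)$, where $J$ solves the Jacobi equation
\[
J''(s)+\mathsf R_y(s)J(s)=0,\qquad J(0)=0,\quad J'(0)=\id,
\]
in a parallel orthonormal frame along $s\mapsto\chi(sy)$. By \eqref{eq:almost},
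\[
\mathsf R_y=\bar K\bigl(|y|^2\id-yy^{\mathsf T}\bigr)+O(\lambda^{\ell+1}).
\]
For $\tilde\gamma$ the same holds without the error term. Hence $\chi^*\gamma=\tilde\chi^*\tilde\gamma+O(\lambda^{\ell+1})$. After changing the spatial coordinates by $\chi\circ\tilde\chi^{-1}$, we therefore have
\begin{equation}\label{eq:after1}
\gamma=V^{-2}\delta+O(\lambda^{\ell+1}),\qquad
U=\partial_t+\lambda^\ell w+O(\lambda^{\ell+1}),
\end{equation}
where $w$ is spacelike with components independent of $\lambda$.

\smallskip\noindent\emph{Step 2: the conformal Killing part of $w$.}
By \eqref{eq:after1}, the expansion of $U$ is
\[
\Theta=-\frac{\partial_tV}{V}\,\gamma+\lambda^\ell S[w]+O(\lambda^{\ell+1}).
\]
The observer $U$ is vorticity-free in the triple $(\dd t,\gamma^{-1},[U])$, so $H$ is the trace-free part of $2D_{[i}\Theta_{j]k}$. The first term of $\Theta$ does not contribute to it. The coefficient of $\lambda^\ell$ in $H$ vanishes by \eqref{eq:small}. Thus, for each $t$, the field $w$ satisfies \eqref{eq:puretrace} for the metric $\gamma|_{\lambda=0}$, and Lemma~\ref{lem:shear} gives $w=\xi+\grad\psi$.

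Pass to the spatial coordinates that are comoving with $\partial_t+\lambda^\ell\xi$ and agree with the old ones at $t=0$. On each leaf this is a conformal change of coordinates. The metric $\tilde\gamma$ is therefore again of the form $V^{-2}\delta$, and the new $V$ is quadric because $\tilde\gamma$ has constant curvature. We now have
\begin{equation}\label{eq:after2}
\gamma=V^{-2}\delta+O(\lambda^{\ell+1}),\qquad
U=\partial_t+\lambda^\ell\grad\psi+O(\lambda^{\ell+1}).
\end{equation}
The gradient may be taken with $\gamma$ instead of $\gamma|_{\lambda=0}$, the difference being absorbed in the error.

\smallskip\noindent\emph{Step 3: the gradient part of $w$.}
Keep $x$, and replace $t$ by $t'=t+\lambda^{\ell+1}\psi$. By \eqref{eq:data} and \eqref{eq:after2},
\[
N^2g^{-1}(\dd t',\cdot)
=\lambda^{\ell+1}\grad\psi-\lambda\bigl(1+\lambda^{\ell+1}U(\psi)\bigr)U
=-\lambda\bigl(\partial_t+O(\lambda^{\ell+1})\bigr).
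\]
The new optical data therefore satisfy $N'=N+O(\lambda^{\ell+1})$ and $U'=\partial_t+O(\lambda^{\ell+1})$. Since $U'-U=O(\lambda^\ell)$, we also have
\[
\gamma'^{-1}-\gamma^{-1}=(N'^2-N^2)g^{-1}+\lambda(U'\otimes U'-U\otimes U)=O(\lambda^{\ell+1}).
\]
The change of chart is itself $\id+O(\lambda^{\ell+1})$. Hence $(t',x)$ is $(\ell+1)$-normal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(iii). By Proposition~\ref{prop:limit}(b), $\tau\wedge\dd\tau=0$, so adapted charts exist. Applying Proposition~\ref{prop:step} for $\ell=0,\dots,m-1$ gives an $m$-normal chart. Inserting its data into \eqref{eq:ADM} gives (iii).

(iii)$\Rightarrow$(ii). The metrics \eqref{eq:model} are conformally flat.

(ii)$\Rightarrow$(i). Write $\bar g=g+\lambda^mX$, with $X$ smooth up to $\lambda=0$. Then $\bar g^{-1}=(\id+\lambda^mg^{-1}X)^{-1}g^{-1}$ is smooth up to $\lambda=0$, and $\bar g^{-1}-g^{-1}=-\lambda^mg^{-1}X\bar g^{-1}$. Since $g^{-1}(\tau,\cdot)=O(\lambda)$, this gives
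\begin{equation}\label{eq:close}
\bar g^{-1}-g^{-1}=O(\lambda^m),\qquad(\bar g^{-1}-g^{-1})(\tau,\cdot)=O(\lambda^{m+1}).
\end{equation}
So $\bar g_\lambda$ is a Galilean family with the same limit, which is the last claim of the theorem. Its Weyl tensor vanishes, so $\tau\wedge\dd\tau=0$ by Proposition~\ref{prop:limit}(b).

In a $\lambda$-independent adapted chart, \eqref{eq:close} shows that the optical data of $g$ and $\bar g$ differ by $O(\lambda^m)$. By \eqref{eq:master}, the Weyl tensor is a function of $\lambda$ and of the 2-jet of these data that is smooth up to $\lambda=0$. The two Weyl tensors therefore differ by $O(\lambda^m)$.
\end{proof}

\section{Proof of the classification}
\label{app:models}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
By \eqref{eq:Wcomp} and \eqref{eq:P}, $F=0$ is equivalent to the vanishing of $W$, $K$ and $B$. The first claim thus follows from Proposition~\ref{prop:complete}.

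The first three models have constant curvature and $Z=0$. In the fourth, \eqref{eq:star} gives $Z_{ijk}=\delta_{ik}\delta_{j1}-\delta_{jk}\delta_{i1}$. So all four have $W=0$, with $K$ and $B$ as listed. They are distinguished, even locally, by the sign of $K$ and by whether $F$ vanishes.

Now let $W=0$. In an optical gauge, Schur's lemma shows that each leaf has constant curvature $K(t)$. Where $K=0$, the vector $B$ is independent of the observer. Consider the points near which (1)~$K\ne0$, or (2)~$K\equiv0$ and $B\equiv0$, or (3)~$K\equiv0$ and $B\ne0$. They form a dense open set. Case (2) is the flat one.

In case (1), a reparametrisation \eqref{eq:residual} sends $K$ to $K/f'^2$, so we may assume $K=\pm1$. In normal coordinates on the leaves, $\gamma$ is independent of $t$. Write $\hat u=\partial_t+w$. Its expansion is $S[w]$, so $H=0$ is equation \eqref{eq:puretrace}. By \eqref{eq:prolong}, $\xi=-A/K$ is a Killing field with $\Omega[\xi]=\Omega[w]$. Thus $\partial_t+\xi\in\CV$. In coordinates comoving with this observer, $\gamma$ is still independent of $t$. This is the spherical or the hyperbolic model.

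In case (3), take $\gamma=\delta$ and $\hat u=\partial_t+w$. By \eqref{eq:prolong}, $B=A$ depends only on $t$. Under \eqref{eq:residual}, $B^i$ is multiplied by $f'^{-3}$ and its length by $f'^{-2}$, so we may assume $|B|=1$. After a time-dependent rotation, $B$ is the constant unit vector $b=\partial_1$. Then \eqref{eq:prolong} gives
\[
\Omega[w]_{ij}=\Lambda_{ij}(t)+x_ib_j-x_jb_i .
\]
The substitution $x=x'+a(t)$ changes $w$ by a gradient and replaces $\Lambda_{ij}$ by $\Lambda_{ij}+a_ib_j-a_jb_i$. Choosing $a_i=-\Lambda_{ij}b^j$, we arrange that $\Lambda_{ij}b^j=0$.

The field $\xi_j=x^i\Lambda_{ij}$ then generates rotations that fix $b$, and $\Omega[w]=\Omega[\xi+|x|^2b]$. Coordinates comoving with $\partial_t+\xi$ preserve the form of both $\delta$ and $|x|^2b$. In them, $\partial_t+|x|^2\partial_1\in\CV$. This is the vortical model.
\end{proof}

\section{Non-integrable clock forms}
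\label{app:twist}

The following argument combines a computation of the kind used for submersions \cite{ONeill} with Kulkarni's test for conformal flatness by sectional curvatures \cite{Kulkarni}.

\begin{proof}[Proof of Proposition~\ref{prop:limit}(b)]
Let $\vartheta=(1+O(\lambda))\tau$ be the multiple of $\tau$ with $g^{-1}(\vartheta,\vartheta)=-\lambda$, and put $e_0=-g^{-1}(\vartheta,\cdot)/\lambda$. Then $e_0$ is smooth up to $\lambda=0$, with $\vartheta(e_0)=1$ and $g(e_0,\cdot)=-\vartheta/\lambda$. The inverse of the metric induced on $\ker\tau$ is $g^{-1}+\lambda e_0\otimes e_0=h+O(\lambda)$. So $\ker\tau$ has a $g$-orthonormal frame $e_1,\dots,e_n$ that is smooth up to $\lambda=0$. At the given point and $\lambda=0$, it may be chosen to be any $h$-orthonormal basis.

All brackets of the frame are $O(1)$. Put $\omega_{ab}=-\frac12\vartheta([e_a,e_b])$, which at $\lambda=0$ is the restriction of $\frac12\dd\tau$ to $\ker\tau$. For the Levi-Civita connection of $g$, the Koszul formula gives
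\begin{align*}
\nabla_{e_a}e_b&=\textstyle\sum_cO(1)\,e_c-\bigl(\omega_{ab}+O(\lambda)\bigr)e_0,
&\nabla_{e_a}e_0&=\textstyle\sum_b\bigl(-\omega_{ab}/\lambda+O(1)\bigr)e_b,\\
\nabla_{e_0}e_a&=\textstyle\sum_b\bigl(-\omega_{ab}/\lambda+O(1)\bigr)e_b+O(1)\,e_0,
&\nabla_{e_0}e_0&=\textstyle\sum_bO(\lambda^{-1})\,e_b .
\end{align*}
For $\alpha\ne\beta$, let $s_{\alpha\beta}:=R^{\alpha\beta}{}_{\alpha\beta}$ in this frame, without summation.

In $s_{ab}=g(R(e_a,e_b)e_b,e_a)$, the terms $-\nabla_{e_b}\nabla_{e_a}e_b$ and $-\nabla_{[e_a,e_b]}e_b$ contribute $\omega_{ab}^2/\lambda$ and $2\omega_{ab}^2/\lambda$, and everything else is $O(1)$. In $s_{a0}=-\lambda\,g(R(e_a,e_0)e_0,e_a)$, the only unbounded contribution comes from $-\nabla_{e_0}\nabla_{e_a}e_0$. We obtain
\[
\lambda s_{ab}=3\omega_{ab}^2+O(\lambda),\qquad
\lambda s_{a0}=-\sum_c\omega_{ac}^2+O(\lambda).
\]

Since $s_{\alpha\beta}=C^{\alpha\beta}{}_{\alpha\beta}+P^\alpha_\alpha+P^\beta_\beta$, the combination $s:=s_{12}+s_{30}-s_{13}-s_{20}$ is a linear combination of components of $C$. Choose the frame so that, at the given point and $\lambda=0$, the skew matrix $\omega$ is in block-diagonal normal form, with largest entry $\omega_{12}=\rho$. Then
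\[
\lim_{\lambda\to0}\lambda s=3\rho^2-\sum_c\omega_{3c}^2+\rho^2\ \ge\ 3\rho^2 .
\]
If $\tau\wedge\dd\tau\ne0$ at the point, then $\rho>0$, and $C$ is unbounded.
\end{proof}

\end{document}
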